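\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the consistency bounds for\\
spatially distributed functional data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the bounds of H\"ormann and Kokoszka for the
sample mean and the sample covariance operator of curves observed at spatial
locations. The bounds for general, regular and randomized designs all follow
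from one comparison for the distribution of the distance between two randomly
chosen sampling points. For the regular design, the argument removes a
monotonicity condition and gives the best possible constant. For the randomized
design, it removes a logarithmic factor. A one-line inequality accounts for
centering by the sample mean, with no additional moments and no loss in the
rate.
\end{abstract}

\section{Introduction}\label{s:i}

This paper is concerned with averages of dependent curves
$X(\bs_1),X(\bs_2),\ldots$ recorded at points of $\R^d$. Neighboring curves
carry much the same information, so the accuracy of their average depends on
where the points lie as well as on how many there are. H\"ormann and Kokoszka
\cite{HK} quantified this under a single condition: the covariance of two curves
at distance $x$ is at most $h(x)$ in absolute value, where $h$ decreases to zero.
Their main results, Propositions 1--3 of \cite{HK}, bound the mean squared error
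of the sample mean for an arbitrary deterministic design, for a regular grid and
for independent random locations. Bounds for the covariance operator and the
principal components are built on them. An account is also given by Horv\'ath
and Kokoszka \cite[Chapter 18]{book}.

The two special designs are close to those of Lahiri \cite{lahiri}, who proved
central limit theorems for scalar stationary fields. Jenish and Prucha \cite{JP}
studied irregular designs with a minimal separation. Recently, Dette and Hu
\cite{DH} obtained uniform rates for discretely observed curves under mixing and
tail conditions. These papers work under different assumptions, and we know of
no derivation of the bounds of \cite{HK} that is simpler than the original one.

In that derivation the three designs are treated separately. The general bound
already takes only a few lines, and we do not claim to shorten it. Most of the
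work concerns the grid. Pairs of points are sorted into lattice shells, and the
sum over shells is compared with the integral of $x^{d-1}h(x)$. This function
need not be monotone, so the comparison requires an auxiliary lemma, an extra
hypothesis and a remainder term. The argument is completed by a classification
of regular designs, proved in a supplement.

We use the monotonicity of $h$ itself. Each level set of $\bs\mapsto h(|\bs|)$
is a ball, so it suffices to know how many sampling points a ball contains. For
a grid this is a Riemann sum, and for random locations it is the integral of a
density. The two counts have the same form, and the bounds can be read off from
them. No shells are counted and no sum of values of $h$ has to be estimated.
Nothing proved in \cite{HK} or its supplement is used.

The tools are classical. Expressing the variance of a spatial average through
the distance between two random points goes back at least to Mat\'ern
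\cite{matern}. Integration over level sets is the usual way to compare
stochastically ordered distributions (Shaked and Shanthikumar
\cite[Section 1.A]{SS}) and to bound an energy integral by the mass of balls
(Mattila \cite[Chapter 8]{mattila}). Our contribution is to observe that they
give all the bounds for the mean at once, and to simplify the passage to the
covariance operator.

Section \ref{s:me} fixes the setting. The bounds for the mean are stated in
Section \ref{s:cm} and those for the covariance operator in Section \ref{s:cc},
each followed by a comparison with its counterpart in \cite{HK}. Section
\ref{s:inc} covers the two inconsistency results of that paper. All proofs are
in Section \ref{s:p}.

\section{Preliminaries and assumptions}\label{s:me}

Let $\{X(\bs),\bs\in\R^d\}$ be a random field in a real separable Hilbert space,
for example $L^2([0,1])$, with $E\|X(\bs)\|^2<\infty$ and $EX(\bs)=\mu$ for all
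$\bs$. We write $|\cdot|$ for the Euclidean norm and $\omega_d$ for the volume of
the closed unit ball $B\subset\R^d$. Consistency is understood in mean square.

The Hilbert--Schmidt operators form a separable Hilbert space $\cS$. The
operator $x\otimes y=\langle x,\cdot\rangle y$ satisfies
$\|x\otimes y\|_\cS=\|x\|\|y\|$, and
$\langle T,x\otimes x\rangle_\cS=\langle Tx,x\rangle$ for $T\in\cS$.

\subsection{Dependence assumptions}

Throughout, $h,H\colon[0,\infty)\to[0,\infty)$ are non-increasing and tend to
zero at infinity.

\begin{assumption}\label{a:1}
For all $\bs,\bs'\in\R^d$,
\[
|E\langle X(\bs)-\mu,X(\bs')-\mu\rangle|\le h(|\bs-\bs'|).
\]
\end{assumption}

\begin{assumption}\label{a:2}
We have $E\|X(\bs)\|^4<\infty$, the operators
$Y(\bs)=(X(\bs)-\mu)\otimes(X(\bs)-\mu)$ have a common mean $C$, and for all
$\bs,\bs'\in\R^d$,
\[
|E\langle Y(\bs)-C,Y(\bs')-C\rangle_\cS|\le H(|\bs-\bs'|).
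\]
\end{assumption}

These are the assumptions of \cite{HK}, except that we do not require a common
covariance operator in the first or $\mu=0$ in the second.

\subsection{Distribution of the sampling points}

At stage $N$ the field is observed at points $\bs_1,\ldots,\bs_{S_N}$, which may
depend on $N$. If they are random, we suppose that they are independent of $X$
and that $X$ is jointly measurable. The intensity function is
\[
I_N(\rho)=\frac1{S_N}\,E\max_k\#\{\ell:|\bs_k-\bs_\ell|\le\rho\},
\]
where the expectation matters only for random points. The following terminology
is that of \cite{HK}.

\begin{definition}
The sampling is of \emph{Type A} if $\limsup_N I_N(\rho)>0$ for some $\rho>0$.
Suppose instead that $I_N(\rho_N)\to0$ for some $\rho_N\to\infty$. The sampling
is then of \emph{Type B} if $S_NI_N(\rho)\to\infty$ for every $\rho>0$, and of
\emph{Type C} if $S_NI_N(\rho)$ is bounded for some $\rho>0$.
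\end{definition}

Draw two indices uniformly with replacement, independently of everything else,
and let $D_N$ be the distance between the corresponding points. Since an average
does not exceed a maximum,
\begin{equation}\label{e:F}
F_N(\rho):=P(D_N\le\rho)\le I_N(\rho).
\end{equation}

\subsection{Regular design}\label{s:reg}

Let $R_0\subset\R^d$ be a bounded Riemann measurable set of volume one which
contains the origin, and let $\alpha_N>0$ be non-decreasing. Given increments
$\delta_1,\ldots,\delta_d>0$, put
\[
\Delta=(\delta_1\cdots\delta_d)^{1/d},\qquad
\Lambda=\Delta^{-1}(\delta_1\mathbb{Z}\times\cdots\times\delta_d\mathbb{Z}).
\]
The sampling points are the elements of $\alpha_N(N^{-1/d}\Lambda\cap R_0)$. They
do not change when all $\delta_i$ are multiplied by the same number. As in the
proof given in \cite{HK}, we normalize by $\min_i\delta_i=1$, so that
$\Delta\ge1$.

The cells of $\Lambda$ have volume one. Hence, for every bounded Riemann
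measurable set $R$,
\begin{equation}\label{e:riemann}
t^{-d}\,\#(\Lambda\cap tR)\to\operatorname{Vol}(R),\qquad t\to\infty,
\end{equation}
because the left-hand side is a Riemann sum for the indicator of $R$. Taking
$R=R_0$ gives $S_N\sim N$.

\subsection{Randomized design}\label{s:rand}

Here $S_N=N$ and $\bs_k=\alpha_N\bu_k$, where the $\bu_k$ are i.i.d.\ with a
density $f$ supported on a set $R_0$ of volume one. We put $M=\sup f$ and note
that $M\ge1$. No lower bound on $f$ is needed.

\section{Consistency of the sample mean}\label{s:cm}

Let $\bar X_N=S_N^{-1}\sum_kX(\bs_k)$. The three propositions of this section
contain those of \cite{HK} with the same numbers.

\begin{proposition}\label{p:gen}
Under Assumption \ref{a:1}, for every design and every $\rho>0$,
\begin{equation}\label{e:gen}
E\|\bar X_N-\mu\|^2\le h(\rho)+h(0)F_N(\rho)\le h(\rho)+h(0)I_N(\rho).
\end{equation}
Thus $\bar X_N$ is consistent for every design of Type B or C, random or not.
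\end{proposition}

\begin{proposition}\label{p:reg}
Consider the regular design under Assumption \ref{a:1}. Fix $c>\omega_d$ and put
$K=c^{-1/d}$. There is a constant $A$ such that, for all large $N$,
\begin{equation}\label{e:main}
E\|\bar X_N-\mu\|^2\le\frac{Ah(0)}{N}
+\frac{cd}{\alpha_N^d}\int_0^{K\alpha_N}x^{d-1}h(x)\dd x .
\end{equation}
If $h$ is not identically zero on $(0,\infty)$, then for Type B sampling
\begin{equation}\label{e:B}
E\|\bar X_N-\mu\|^2\le\frac1{\alpha_N^d}
\biggl\{cd\int_0^{K\alpha_N}x^{d-1}h(x)\dd x
+o(1)\sup_{0\le x\le K\alpha_N}x^{d-1}h(x)\biggr\},
\end{equation}
and for Type C sampling \eqref{e:B} holds with $O(N^{-1})$ in place of
$1/\alpha_N^d$.
\end{proposition}

Proposition 2 of \cite{HK} is the case $c=(3\Delta)^d$, which is admissible
because $\omega_d\le2^d<(3\Delta)^d$. It is stated there under the further
condition that $x^{d-1}h(x)$ is eventually monotone. Our proviso on $h$ excludes
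only uncorrelated curves, for which \eqref{e:main} gives the correct order
$N^{-1}$. The proviso is implicit in \cite{HK}, since without it the right-hand
side of \eqref{e:B} would vanish for $d\ge2$.

The following example shows that $\omega_d$ cannot be replaced by a smaller
number.

\begin{example}
Take a centered scalar field whose covariance function is $h(x)=e^{-x^2}$. Let
$R_0=[-1/2,1/2]^d$, $\alpha_N\to\infty$ and $\alpha_N^d/N\to0$, and fix $T>0$.
The proportion of points $\bs_k$ farther than $T$ from the boundary of
$\alpha_NR_0$ tends to one. For all these points,
\[
\frac{\alpha_N^d}{N}\sum_{\ell:\,|\bs_\ell-\bs_k|\le T}h(|\bs_\ell-\bs_k|)
\]
is one and the same Riemann sum, with limit $d\omega_d\int_0^Tx^{d-1}h(x)\dd x$.
All covariances are positive and $T$ is arbitrary, so
$\liminf_N\alpha_N^dE\bar X_N^2\ge d\omega_d\int_0^\infty x^{d-1}h(x)\dd x$.
Therefore \eqref{e:main} fails for $c<\omega_d$, whatever $A$ and $K$ are.
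\end{example}

The randomized design obeys the same bound as the grid.

\begin{proposition}\label{p:rand}
Consider the randomized design under Assumption \ref{a:1}, with $M<\infty$. Then
\eqref{e:main} holds for all $N$, with $A=1$, $c=\omega_dM$ and $K=c^{-1/d}$.
Moreover, for every $\varepsilon>0$,
\begin{equation}\label{e:rand}
E\|\bar X_N-\mu\|^2\le\omega_dMh(0)\varepsilon^d+h(\alpha_N\varepsilon)
+\frac{h(0)}N .
\end{equation}
\end{proposition}

The bound in Proposition 3 of \cite{HK} is \eqref{e:rand} with $6M^2$ in place of
$\omega_dM$. It follows because $M\ge1$ and $\max_d\omega_d=8\pi^2/15<6$. For
$M=\infty$ that bound says nothing, and consistency under Type B or C sampling
is covered by Proposition \ref{p:gen}.

If $\int_0^\infty x^{d-1}h(x)\dd x<\infty$, then \eqref{e:main} gives the rate
$O(N^{-1}+\alpha_N^{-d})$ for both designs, the order familiar from the scalar
theory of Lahiri \cite{lahiri}. For $\alpha_N\ge N^{1/d}$ this is $O(N^{-1})$,
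without the logarithmic factor in Corollary 1 of \cite{HK}.

\section{Consistency of the sample covariance operator}\label{s:cc}

The sample covariance operators with known and with estimated mean are
\[
\tilde\Gamma_N=\frac1{S_N}\sum_kY(\bs_k),\qquad
\hat\Gamma_N=\frac1{S_N}\sum_k
\bigl(X(\bs_k)-\bar X_N\bigr)\otimes\bigl(X(\bs_k)-\bar X_N\bigr).
\]
The first is itself a sample mean and, as noted in \cite{HK}, calls for no new
idea.

\begin{proposition}\label{p:cov}
With Assumption \ref{a:2} in place of Assumption \ref{a:1}, Propositions
\ref{p:gen}--\ref{p:rand} hold for $E\|\tilde\Gamma_N-C\|_\cS^2$, with $H$ in
place of $h$.
\end{proposition}

For $\mu=0$ this gives Propositions 4--6 of \cite{HK}. To treat $\hat\Gamma_N$,
let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $C$.

\begin{proposition}\label{p:cent}
Let Assumptions \ref{a:1} and \ref{a:2} hold. For every realization of the
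sample,
\begin{equation}\label{e:cent}
\|\hat\Gamma_N-C\|_\cS^2\le\|\tilde\Gamma_N-C\|_\cS^2
+2\lambda_1\|\bar X_N-\mu\|^2 .
\end{equation}
Consequently, for every design, every $\rho>0$ and every $\theta\in(0,1]$,
\begin{equation}\label{e:cent2}
E\|\hat\Gamma_N-C\|_\cS^2\le H(\rho)+H(0)I_N(\rho)
+2\lambda_1(\operatorname{tr}C)^{1-\theta}
\bigl\{h(\rho)+h(0)I_N(\rho)\bigr\}^\theta .
\end{equation}
\end{proposition}

Proposition 7 of \cite{HK} assumes moments of order $4+\gamma$ and obtains the
exponent $\theta=\gamma/(2+\gamma)$, with a constant that involves these moments.
It reaches $\theta=1$ for curves bounded by a constant $L$, with $4L^2$ in place
of $\lambda_1\le L^2$. Both statements are contained in \eqref{e:cent2}, which
allows $\theta=1$ with four moments.

The bounds carry over to the principal components by a standard perturbation
argument; see Bosq \cite[Lemma 4.3]{bosq}. Let $v_j$ and $\hat v_j$ be unit
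eigenvectors for the $j$th largest eigenvalues of $C$ and $\hat\Gamma_N$, with
signs chosen so that $\langle\hat v_j,v_j\rangle\ge0$.

\begin{corollary}\label{c:pc}
Let Assumptions \ref{a:1} and \ref{a:2} hold. If $\lambda_j$ is simple and lies
at distance $g_j>0$ from the rest of the spectrum of $C$, then
$E\|\hat v_j-v_j\|^2\le8g_j^{-2}E\|\hat\Gamma_N-C\|_\cS^2$. In particular,
$\hat v_j$ is consistent under Type B or C sampling.
\end{corollary}

\section{Inconsistent estimators}\label{s:inc}

When the points accumulate at one location, the sample reveals only the curve at
that location. In the next statement $\mu=0$, $S_N=N$, and
$\bs_1,\bs_2,\ldots$ is a fixed sequence.

\begin{proposition}\label{p:inc}
If $E\|X(\bzero)\|^4<\infty$ and $E\|X(\bs_k)-X(\bzero)\|^4\to0$, then
\[
E\|\tilde\Gamma_N-X(\bzero)\otimes X(\bzero)\|_\cS^2\to0 .
\]
The two conditions hold if $\bs_k\to\bzero$ and $X(\bs)=\sum_j\xi_j(\bs)e_j$,
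where the $e_j$ are orthonormal, the $\xi_j$ are centered Gaussian fields with
covariances $\sigma_j^2r_j(|\bs-\bs'|)$, the correlation functions $r_j$ are
continuous, and $\sum_j\sigma_j^2<\infty$.
\end{proposition}

Proposition 8 of \cite{HK} is the Gaussian case with independent $\xi_j$. For
completeness we add their Proposition 9, whose proof we only restate in terms of
$D_N$.

\begin{proposition}\label{p:low}
Suppose that $E\langle X(\bs)-\mu,X(\bs')-\mu\rangle\ge b(|\bs-\bs'|)$ for a
positive non-increasing function $b$. Then $\bar X_N$ is inconsistent under Type
A sampling. The same holds for $\tilde\Gamma_N$ if $Y$ satisfies the
corresponding inequality in $\cS$.
\end{proposition}

\section{Proofs of the results of Sections \ref{s:cm}--\ref{s:inc}}\label{s:p}

Each bound for the mean comes from a choice of the measure in the following
lemma.

\begin{lemma}\label{l:key}
Let Assumption \ref{a:1} hold, and let $\nu$ be a finite measure on $[0,\infty)$
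such that $F_N(x)\le\nu([0,x])$ for all $x\ge0$. Then
$E\|\bar X_N-\mu\|^2\le\int h\dd\nu$.
\end{lemma}

\begin{proof}
Since $h$ is non-increasing, the set $\{h>t\}$ is empty or an increasing union
of intervals $[0,x]$. Hence $P(h(D_N)>t)\le\nu(\{h>t\})$. Expanding the square,
conditionally on the sampling points, we get
\[
E\|\bar X_N-\mu\|^2\le Eh(D_N)=\int_0^\infty P(h(D_N)>t)\dd t
\le\int_0^\infty\nu(\{h>t\})\dd t=\int h\dd\nu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:gen}]
Let $\nu$ have mass $F_N(\rho)$ at $0$ and mass one at $\rho$, and use
\eqref{e:F}. For consistency, take $\rho=\rho_N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:reg}]
Fix $c'\in(\omega_d,c)$. By \eqref{e:riemann}, there is a constant $a$ such that
$\#(\Lambda\cap tB)\le a+c't^d$ for all $t\ge0$. Differences of sampling points
lie in $\alpha_NN^{-1/d}\Lambda$, so
\begin{equation}\label{e:count}
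S_NI_N(x)\le a+c'N(x/\alpha_N)^d,\qquad x\ge0 .
\end{equation}
Put $A=2a$. By \eqref{e:F} and $S_N\sim N$, for all large $N$,
\begin{equation}\label{e:ball}
F_N(x)\le A/N+c(x/\alpha_N)^d,\qquad x\ge0 .
\end{equation}
Let $\nu$ have mass $A/N$ at $0$ and density $cd\,\alpha_N^{-d}x^{d-1}$ on
$[0,K\alpha_N]$. Then $\nu([0,x])$ equals the right-hand side of \eqref{e:ball}
for $x\le K\alpha_N$, and is at least $cK^d=1$ for larger $x$. Lemma \ref{l:key}
gives \eqref{e:main}.

It remains to see which term of \eqref{e:main} dominates. Under the proviso on
$h$, the integral and the supremum in \eqref{e:B} are positive and non-decreasing
in $N$, hence bounded away from zero. It is therefore enough to show that
$N^{-1}=o(\alpha_N^{-d})$ for Type B and that $\alpha_N^{-d}=O(N^{-1})$ for Type
C. The first relation follows from \eqref{e:count} with $x=1$. For the second,
choose $\rho$ with $S_NI_N(\rho)=O(1)$. As $\alpha_N\ge\alpha_1>0$, we can cover
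$\alpha_NR_0$ by $O(\alpha_N^d)$ cubes of diameter $\rho$. Each contains at most
$S_NI_N(\rho)$ sampling points, so $N\sim S_N=O(\alpha_N^d)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rand}]
The two indices defining $D_N$ agree with probability $1/N$, and conditioning on
$\bu_1$ gives $P(|\bu_1-\bu_2|\le\varepsilon)\le\omega_dM\varepsilon^d$. Thus
\eqref{e:ball} holds for all $N$ with $A=1$ and $c=\omega_dM$. It implies
\eqref{e:main} as above, and \eqref{e:rand} by \eqref{e:gen} with
$\rho=\alpha_N\varepsilon$.
\end{proof}

This proves the main results. We turn to the covariance operator.

\begin{proof}[Proof of Proposition \ref{p:cov}]
The $\cS$-valued field $Y$ has mean $C$ and sample mean $\tilde\Gamma_N$, and it
satisfies Assumption \ref{a:1} with the function $H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cent}]
Put $m=\bar X_N-\mu$. Since $\tilde\Gamma_N=\hat\Gamma_N+m\otimes m$ and
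$\hat\Gamma_N$ is non-negative definite,
\[
\|\tilde\Gamma_N-C\|_\cS^2-\|\hat\Gamma_N-C\|_\cS^2
=2\langle\hat\Gamma_Nm,m\rangle-2\langle Cm,m\rangle+\|m\|^4
\ge-2\lambda_1\|m\|^2 .
\]
This is \eqref{e:cent}. By convexity $E\|m\|^2\le\operatorname{tr}C$, so
$E\|m\|^2\le(\operatorname{tr}C)^{1-\theta}(E\|m\|^2)^\theta$. Now
\eqref{e:cent2} follows from Propositions \ref{p:gen} and \ref{p:cov}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:pc}]
Put $\eta=\|\hat\Gamma_N-C\|_\cS$ and $t=\langle\hat v_j,v_j\rangle\in[0,1]$. By
the min-max principle, the $j$th eigenvalue $\hat\lambda_j$ of $\hat\Gamma_N$
satisfies $|\hat\lambda_j-\lambda_j|\le\eta$. Hence
$(C-\lambda_j)\hat v_j=(C-\hat\Gamma_N)\hat v_j+(\hat\lambda_j-\lambda_j)\hat v_j$
has norm at most $2\eta$. Expanding $\hat v_j$ in an eigenbasis of $C$, we obtain
\[
\|\hat v_j-v_j\|^2=2(1-t)\le2(1-t^2)
\le2g_j^{-2}\|(C-\lambda_j)\hat v_j\|^2\le8g_j^{-2}\eta^2 .
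\]
Take expectations and apply \eqref{e:cent2} with $\rho=\rho_N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:inc}]
With $Z_k=X(\bs_k)-X(\bzero)$,
\[
\|Y(\bs_k)-Y(\bzero)\|_\cS\le2\|X(\bzero)\|\|Z_k\|+\|Z_k\|^2 .
\]
By the Cauchy--Schwarz inequality, $Y(\bs_k)\to Y(\bzero)$ in mean square, and
the Ces\`aro means $\tilde\Gamma_N$ have the same limit. A centered normal
variable $\zeta$ satisfies $(E\zeta^4)^{1/2}=\sqrt3\,E\zeta^2$. In the Gaussian
case, Minkowski's inequality therefore gives
\[
(E\|X(\bzero)\|^4)^{1/2}\le\sqrt3\sum_j\sigma_j^2,\qquad
(E\|Z_k\|^4)^{1/2}\le2\sqrt3\sum_j\sigma_j^2\bigl(1-r_j(|\bs_k|)\bigr).
\]
The last sum tends to zero by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:low}]
If both points defining $D_N$ fall in the ball that attains the maximum in
$I_N(\rho)$, then $D_N\le2\rho$. Thus $F_N(2\rho)\ge I_N(\rho)^2$, where for
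random points we also use Jensen's inequality. Expanding the square gives
\[
E\|\bar X_N-\mu\|^2\ge Eb(D_N)\ge b(2\rho)I_N(\rho)^2 .
\]
Under Type A sampling there is a $\rho$ for which this does not tend to zero.
For $\tilde\Gamma_N$, apply the same argument to $Y$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{bosq}
Bosq, D. (2000). \emph{Linear Processes in Function Spaces}. Lecture Notes in
Statistics \textbf{149}. New York: Springer.

\bibitem{DH}
Dette, H. and Hu, Q. (2026). Mean estimation in spatial functional data.
Preprint, arXiv:2610.31949.

\bibitem{HK}
H\"ormann, S. and Kokoszka, P. (2013). Consistency of the mean and the principal
components of spatially distributed functional data. \emph{Bernoulli}
\textbf{19} 1535--1558. arXiv:1104.3074.

\bibitem{book}
Horv\'ath, L. and Kokoszka, P. (2012). \emph{Inference for Functional Data with
Applications}. New York: Springer.

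\bibitem{JP}
Jenish, N. and Prucha, I.R. (2009). Central limit theorems and uniform laws of
large numbers for arrays of random fields. \emph{J. Econometrics} \textbf{150}
86--98.

\bibitem{lahiri}
Lahiri, S.N. (2003). Central limit theorems for weighted sums of a spatial
process under a class of stochastic and fixed designs. \emph{Sankhy\=a}
\textbf{65} 356--388.

\bibitem{matern}
Mat\'ern, B. (1960). \emph{Spatial Variation}. Meddelanden fr{\aa}n Statens
Skogsforskningsinstitut \textbf{49}, no.~5.

\bibitem{mattila}
Mattila, P. (1995). \emph{Geometry of Sets and Measures in Euclidean Spaces}.
Cambridge: Cambridge Univ. Press.

\bibitem{SS}
Shaked, M. and Shanthikumar, J.G. (2007). \emph{Stochastic Orders}. New York:
Springer.

\end{thebibliography}
\end{document}
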